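\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\sa}{\mathbf{a}}
\newcommand{\sbb}{\mathbf{b}}
\newcommand{\scc}{\mathbf{c}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\darg}{darg}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\title{An explicit form of Zagier's conjecture for $L(E,2)$ and its twists}
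\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40, 11G55, 14H42, 19F27}

\begin{document}

\begin{abstract}
For every elliptic curve $E$ over $\QQ$, we give a closed formula for $L(E,2)$ and for each of its Dirichlet twists as a finite sum of elliptic dilogarithms. The arguments are differences of points where $E$ meets cuspidal translates of the theta divisor of a modular curve. The proof rests on a closed formula for the norm map on $K_2$ of a covering of curves.
\end{abstract}

\maketitle

\section*{Introduction}

Goncharov and Levin \cite{GL} proved Zagier's conjecture that, for an elliptic curve $E$ over $\QQ$, the number $L(E,2)/\pi$ is a rational multiple of the elliptic dilogarithm of a divisor on $E(\Qb)$. Brunault \cite{Br12} extended this to base changes to abelian fields. Both proofs push Beilinson's elements forward from a modular curve, and neither says what the divisor is. Closed formulas are known for curves with complex multiplication \cite{Bloch} and for some curves of small conductor \cite{BrThesis, Mellit}. The natural source of such examples, a parametrization by modular units, exists for only finitely many curves \cite{Br16}. In this article we write down the divisor, and the exact constant, for every $E$ and every Dirichlet twist.

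Let $E$ have conductor $N$ and newform $f=\sum a_nq^n$. For a Dirichlet character $\psi$, put $L(E,\psi,s)=\sum a_n\psi(n)n^{-s}$. Choose a uniformization $E(\CC)\cong\CC/(\ZZ+\tau\ZZ)$ which respects complex conjugation, with coordinate $w$. Let $R_E=D_E+iJ_E$, where $D_E$ is Bloch's elliptic dilogarithm and $J_E$ is its companion (see \S\ref{sec reg}). For divisors $Z=\sum m_P[P]$ and $Z'=\sum n_Q[Q]$ on $E$, put
\[
\beta(Z,Z')=\sum_{P,Q} m_Pn_Q[P-Q].
\]

Let $M$ be a multiple of $N$, and let $g$ be the genus of $X=X_1(M)$. Let $\varphi:X\to X_0(N)\to E$ be a modular parametrization, of degree $d$. We have $\varphi^*dw=c_\varphi\cdot2\pi if(z)dz$ with $c_\varphi\in\RR^\times$. By the Manin--Drinfeld theorem, the differences of cusps generate a finite subgroup $C$ of $\Pic^0(X)$. For $a\in G_M:=(\ZZ/M\ZZ)^\times/\pm1$, let $P_a$ be the cusp $a/M$.

Let $\Theta\subset\Pic^{g-1}(X)$ be the theta divisor. A class $A\in\Pic^{g-1+d}(X)$ defines a map
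\[
E\to\Pic^{g-1}(X),\qquad P\mapsto A-\varphi^*P.
\]
We call $A$ \emph{good} if the image is not contained in $\Theta$. The pull-back of $\Theta$ is then an effective divisor $Z(A)$ of degree $d$ on $E$. Good classes form a dense open set. Fix any $A$ such that $A+t$ is good for all $t\in C$, and define
\begin{equation}\label{def Lambda}
\Lambda(s)=\frac1{|C|}\sum_{t\in C}\beta\bigl(Z(A+t+s),Z(A+t)\bigr)\qquad(s\in C).
\end{equation}
If $A$ is defined over $\Qb$, then $\Lambda(s)\in\QQ[E(\Qb)]$.

Finally, let $\psi$ and $\chi$ be primitive Dirichlet characters whose conductors have product $M$. Assume that $\varepsilon=\psi\chi$, viewed as a character modulo $M$, is even and non-trivial. Let $G$ be the Eisenstein series of weight $2$ on $\Gamma_1(M)$ whose $n$-th coefficient, for $n\geq1$, is $\sum_{e\mid n}\overline\psi(n/e)\overline\chi(e)e$. Let $\nu(y)$ be the residue of $2\pi iG(z)dz$ at the cusp $y$.

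\begin{thm}\label{main}
With this notation, and with $y$ running through the cusps of $X$, we have
\begin{equation}\label{main formula}
L(E,\psi,2)\,L(E,\chi,1)=\frac{L(\varepsilon,2)}{\pi c_\varphi|G_M|}\sum_{a\in G_M}\sum_{y}\varepsilon(a)\overline{\nu(y)}\,R_E\bigl(\Lambda(P_a-y)\bigr).
\end{equation}
\end{thm}

The formula is simpler when $\psi$ is trivial. Let $B_{2,\chi}$ be the generalized Bernoulli number, and put
\[
S_\chi=\sum_{a\in(\ZZ/M\ZZ)^\times}\overline\chi(a)\int_{a/M}^{i\infty}\varphi^*dw.
\]

\begin{cor*}[Explicit form of Zagier's conjecture for $L(E,2)$]
Let $\chi$ be an even primitive character whose conductor $M$ is a multiple of $N$. Then $S_\chi\in\QQ(\chi)$ and
\begin{equation}\label{cor formula}
S_\chi\cdot L(E,2)=\frac{\pi|B_{2,\chi}|^2}{4M|G_M|}\sum_{a,b\in G_M}\chi(a)\overline\chi(b)\,D_E\bigl(\Lambda(P_a-P_b)\bigr).
\end{equation}
\end{cor*}

\begin{remarks*}
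\begin{enumerate}
\item By a theorem of Rohrlich \cite{Rohrlich} (see also \cite[Thm 13.5]{Kato}), $L(E,\chi,1)\neq0$ for all but finitely many primitive $\chi$ whose conductor is a power of $2N$. There are infinitely many such characters of each parity. So Theorem \ref{main} computes $L(E,\psi,2)$ for every $E$ and every $\psi$. After restoring finitely many Euler factors, it computes $L(E/F,2)$ for every abelian field $F$. Likewise, $\chi$ can always be chosen so that $S_\chi\neq0$.

\item If $X=E=X_1(11)$, then $Z(A)$ is a single point and $\Lambda(s)=[s]$. We recover a formula in terms of the $5$-torsion points, as in \cite{BrThesis}. In general, the torsion translates of $\Theta$ take the place of the torsion points.

\item Brunault \cite{Br12} asked for a bound on the field of definition of the divisor. We show in \S\ref{sec proofs} that (\ref{main formula}) holds with points of degree at most $d^2$ over $\QQ(\zeta_M)$. We also show that the divisor in his theorem can be taken to be a combination of divisors of the form (\ref{def Lambda}).
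\end{enumerate}
\end{remarks*}

The step which is not explicit in \cite{GL, Br12} is the norm map on $K_2$. We compute this map for an arbitrary covering. Let $\varphi:X\to Y$ be a finite morphism of degree $d$ between smooth connected projective curves over an algebraically closed field $k$ of characteristic $0$, and let $g$ be the genus of $X$. For a general divisor $D$ of degree $g-1+d$, a $k$-basis of the Riemann--Roch space $H^0(D)$ is also a $k(Y)$-basis of $k(X)$. Let $\Delta(D)\in k(Y)^\times$ be its determinant with respect to a fixed basis. It is defined up to $k^\times$.

\begin{thm}\label{norm thm}
Let $u,v\in k(X)^\times$, and write $\dv u=\sum_{i=1}^m(a_i-a_i')$ and $\dv v=\sum_{j=1}^n(b_j-b_j')$, with repetitions allowed. Given a divisor $A$ of degree $g-1+d$, put
\[
D_{ij}=A+\sum_{r\leq i}(a_r-a_r')+\sum_{r\leq j}(b_r-b_r'),\qquad D^*_{ij}=D_{i-1,j-1}+a_i-b_j'.
\]
If the class of $A$ lies in a suitable dense open subset of $\Pic^{g-1+d}(X)$, then
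\begin{equation}\label{norm formula}
\varphi_*\{u,v\}=\frac12\sum_{i=1}^m\sum_{j=1}^n\left\{\frac{\Delta(D_{i,j-1})\Delta(D_{i-1,j})}{\Delta(D^*_{ij})^2},\frac{\Delta(D_{i-1,j-1})\Delta(D_{ij})}{\Delta(D^*_{ij})^2}\right\}
\end{equation}
in $K_2(k(Y))\otimes\QQ$, modulo the span of $\{k^\times,k(Y)^\times\}$.
\end{thm}

The norm of any given symbol can be found with the Euclidean algorithm of Rosset and Tate \cite{RT}. The advantage of (\ref{norm formula}) is that the divisors of its entries are known in advance, since they come from translates of $\Theta$. To prove it, we move the grid $(D_{ij})$ one point at a time. Each move changes the sum by Steinberg relations, which come from Fay's trisecant identity \cite{Fay}, and by boundary terms, which add up to the norm.

The use of Fay's identity on a lattice of divisors is borrowed from Fock's solution \cite{Fock} of the cluster integrable systems of Goncharov and Kenyon \cite{GK}. The passage from a Pl\"ucker relation to a Steinberg relation is the one used for configurations in \cite{Go}. The integral of \S\ref{sec RS} is a form of Beilinson's theorem \cite{Beilinson}, made explicit by Kato \cite{Kato} and Brunault \cite{Br07}; we include the computation only to fix the constant. Our results do not reach non-abelian base fields or the strong form of Zagier's conjecture.

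In \S\ref{sec reg} we set up the regulator. The determinants $\Delta(D)$ are studied in \S\ref{sec theta}, and the relations between them in \S\ref{sec tau}. Theorem \ref{norm thm} is proved in \S\ref{sec norm}. In \S\ref{sec RS} we evaluate the regulator on the modular curve, and \S\ref{sec proofs} completes the proofs. Some open questions are collected at the end.

\section{The regulator map on an elliptic curve}\label{sec reg}

For non-zero meromorphic functions $u,v$ on a compact Riemann surface $X$, let $\eta(u,v)=\log|u|\darg v-\log|v|\darg u$. If $\omega$ is a holomorphic $1$-form, Stokes' theorem gives
\begin{equation}\label{def reg}
r_X(\{u,v\},\omega):=\int_X\eta(u,v)\wedge\omega=2i\int_X\log|u|\cdot\overline\partial\log|v|\wedge\omega.
\end{equation}
This defines a linear form on $K_2(\CC(X))\otimes\QQ$. It vanishes when $u$ is constant. For a finite morphism $\varphi:X\to Y$ we have
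\begin{equation}\label{projection}
r_Y(\varphi_*\gamma,\omega)=r_X(\gamma,\varphi^*\omega).
\end{equation}
See \cite[\S\S2--3]{Br12}. One can check (\ref{projection}) on a Galois closure, where $\varphi_*\gamma$ becomes the sum of the conjugates of $\gamma$.

For $\lambda\in\ZZ+\tau\ZZ$, let $e_\lambda(w)=\exp\bigl(\pi(w\overline\lambda-\overline w\lambda)/\Im\tau\bigr)$. Put
\[
R_E(w)=\frac{(\Im\tau)^2}{\pi}\sum_{\lambda\neq0}\frac{e_\lambda(w)}{\lambda\overline\lambda^2}.
\]
This function is continuous and odd. Its real part is $D_E(w)=\sum_{n\in\ZZ}D(e^{2\pi i(w+n\tau)})$, where $D$ is the Bloch--Wigner function, and its imaginary part is the function $J_E$ of \cite{Zagier, Br12}.

Let $\mathcal D$ be the quotient of $\QQ[E]$ by the elements $[P]+[-P]$. Then $R_E$ is a linear form on $\mathcal D$, and $\beta$ induces a map $\bigwedge^2\QQ[E]\to\mathcal D$. For functions $u,v$ we write $\beta(u\wedge v)$ for $\beta(\dv u,\dv v)$. The following formula goes back to Bloch and Beilinson.

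\begin{lem}\label{reg E}
For $u,v\in\CC(E)^\times$, we have $r_E(\{u,v\},dw)=R_E(\beta(u\wedge v))$.
\end{lem}

\begin{proof}
Up to a constant, $\log|u|=\sum_P\ord_P(u)\,\mathcal G(w-P)$, where the Green function $\mathcal G$ has the Fourier expansions
\[
\mathcal G=-\frac{\Im\tau}{2\pi}\sum_{\lambda\ne0}\frac{e_\lambda}{|\lambda|^2},\qquad\overline\partial\mathcal G=\frac12\sum_{\lambda\ne0}\frac{e_\lambda}{\overline\lambda}\,d\overline w.
\]
Since $\int_Ed\overline w\wedge dw=2i\Im\tau$, we get $2i\int_E\mathcal G(w-P)\,\overline\partial\mathcal G(w-Q)\wedge dw=R_E(P-Q)$. Now use (\ref{def reg}).
\end{proof}

\section{Theta divisors attached to a covering}\label{sec theta}

In \S\S\ref{sec theta}--\ref{sec norm}, we let $\varphi:X\to Y$ be as in Theorem \ref{norm thm}. Put $K=k(Y)$ and $L=k(X)$, and let $\Omega$ be an algebraic closure of $K$. The $K$-embeddings of $L$ into $\Omega$ define $d$ distinct points $p_1,\ldots,p_d$ of $X(\Omega)\setminus X(k)$. Let $\pp=p_1+\cdots+p_d$. A divisor of degree $g-1$ on $X_\Omega$ is called \emph{acyclic} if its $H^0$ is zero.

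\begin{definition}
A divisor $D$ of degree $g-1+d$ on $X$ is \emph{good} if the natural map $K\otimes_kH^0(D)\to L$ is bijective. In that case, $Z(D)$ is the divisor of zeros of the determinant of
\begin{equation}\label{complex}
H^0(D)\otimes\mathcal O_Y\to\varphi_*\mathcal O_X(D).
\end{equation}
\end{definition}

\begin{lem}\label{good}
\begin{enumerate}
\item[(i)] $D$ is good if and only if $D-\pp$ is acyclic. In that case $Z(D)$ is the pull-back of $\Theta$ under $y\mapsto D-\varphi^*y$.
\item[(ii)] Let $D'$ be a divisor of degree $-d$ on $X_\Omega$. The classes $A\in\Pic^{g-1+d}(X)(k)$ such that $A+D'$ is acyclic form a dense open set.
\item[(iii)] There is a divisor $D_0$ on $Y$ such that $\dv\Delta(D)=Z(D)-\varphi_*D-D_0$ for every good $D$.
\end{enumerate}
\end{lem}

\begin{proof}
After extension of scalars to $\Omega$, the map $K\otimes H^0(D)\to L$ is evaluation at $p_1,\ldots,p_d$, and its kernel is $H^0(X_\Omega,D-\pp)$. As $\dim H^0(D)\geq d$ by Riemann--Roch, the map is bijective as soon as it is injective. If $D$ is good, then $H^1(D)=0$, so the complex (\ref{complex}) computes the cohomology of the family $\mathcal O_X(D-\varphi^*y)$. Its determinant therefore defines the pull-back of $\Theta$. This proves (i).

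The condition in (ii) says that $A$ avoids a translate of $\Theta_\Omega$. The $k$-points of a proper closed subset of $\Pic^{g-1+d}(X)_\Omega$ form a proper closed subset over $k$.

For (iii), use the fixed basis to identify $\bigwedge^d_KL$ with $K$, and write $\det\varphi_*\mathcal O_X=\mathcal O_Y(D_0)$. Then $\det\varphi_*\mathcal O_X(D)=\mathcal O_Y(D_0+\varphi_*D)$, and the determinant of (\ref{complex}) is the section $\Delta(D)$ of this sheaf.
\end{proof}

By (i), these definitions agree with those of the introduction, and $Z(D)$ depends only on the class of $D$. If $Y$ has genus $1$, then $\deg Z(D)=d$ by Riemann--Roch on $Y$.

\section{Relations between determinants}\label{sec tau}

Choose a local parameter at every $x\in X(\Omega)$, defined over $k$ when $x\in X(k)$. For $h\in\Omega(X)^\times$, let $h_x$ be the image in $\Omega^\times\otimes\QQ$ of the leading coefficient of $h$ at $x$. We write $\Omega^\times\otimes\QQ$ additively.

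\begin{lem}\label{tau}
Let $\mathcal S$ be a finite set of acyclic divisors on $X_\Omega$. There is a function $t:\mathcal S\to\Omega^\times\otimes\QQ$ with the following properties, valid whenever the arguments of $t$ belong to $\mathcal S$.
\begin{enumerate}
\item[(i)] $t(B-x)-t(B-y)=s_x-s_y$, where $s$ spans the line $H^0(X_\Omega,B)$.
\item[(ii)] If $x_1,\ldots,x_4$ are distinct and $t_{ij}=t(U+x_i+x_j)$, then
\[
(t_{14}+t_{23}-t_{12}-t_{34})\wedge(t_{13}+t_{24}-t_{12}-t_{34})
\]
maps to zero in $K_2(\Omega)\otimes\QQ$.
\item[(iii)] If $h\in\Omega(X)^\times$ and $t'(D)=t(D+\dv h)$, then
\[
(t'-t)(D+x-y)-(t'-t)(D)=h_x-h_y.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose a divisor $H$ of degree at least $2g-1$ with $H\geq D$ for all $D\in\mathcal S$. The space $V=H^0(X_\Omega,H)$ has dimension $r=\deg H+1-g$. Let $\lambda_{x,j}$ be the linear form on $V$ which gives the Laurent coefficient of order $-j$ at $x$. To a divisor $D\leq H$, attach the forms $\lambda_{x,j}$ with $D(x)<j\leq H(x)$. There are $\deg H-\deg D$ of them, and their common kernel is $H^0(X_\Omega,D)$. For $D\in\mathcal S$ they thus form a basis of $V^*$. Let $t(D)$ be the image in $\Omega^\times\otimes\QQ$ of their determinant on a fixed basis of $V$. Signs play no role in this group.

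In (i) we may assume $x\neq y$, so that $B\leq H$. The $r-1$ forms attached to $B$ are independent, and their kernel is a line $\Omega s$. Their determinant with one more form $\lambda$ is a fixed non-zero multiple of $\lambda(s)$. Take $\lambda=\lambda_{x,B(x)}$. Then $\lambda(s)\neq0$ because $B-x$ is acyclic, so $\lambda(s)$ is the leading coefficient of $s$ at $x$. The same holds at $y$, which proves (i).

In (ii), there are $r+2$ forms attached to $U$, and the six determinants are obtained by omitting two among four specified forms. The three-term Pl\"ucker relation, which is Fay's identity in this setting, shows that the two factors are the classes of elements $\alpha,\alpha'\in\Omega^\times$ with $\pm\alpha\pm\alpha'=1$.

For (iii), apply (i) to $B=D+x$ and to $B+\dv h$. The corresponding sections are $s$ and $s/h$.
\end{proof}

\begin{lem}\label{tau Delta}
Let $x,y\in X(k)$ and let $B$ be a divisor on $X$.
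\begin{enumerate}
\item[(i)] If $B-x$ and $B-y$ are in $\mathcal S$, then $t(B-x)-t(B-y)\in k^\times\otimes\QQ$.
\item[(ii)] If $B-x-\pp$ and $B-y-\pp$ are in $\mathcal S$, then $t(B-x-\pp)-t(B-y-\pp)$ is the class of $\Delta(B-x)/\Delta(B-y)$ modulo $k^\times\otimes\QQ$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the section $s$ of Lemma \ref{tau} can be taken over $k$. In (ii), the divisors $B-x$ and $B-y$ are good, so $H^0(B)$ has a basis $s_0,\ldots,s_d$ over $k$. Let $\delta_i\in K$ be the determinant of the family $(s_j)_{j\neq i}$ in $L$. The element $s=\sum_i(-1)^i\delta_i\otimes s_i$ of $K\otimes H^0(B)$ is non-zero and maps to zero in $L$. Hence it spans $H^0(X_\Omega,B-\pp)$. If $\lambda$ is a non-zero $k$-linear form on $H^0(B)$, then $\lambda(s)$ is, up to $k^\times$, the determinant of a basis of $\ker\lambda$. The form $\lambda_{x,B(x)}$ has kernel $H^0(B-x)$, so $s_x$ is the class of $\Delta(B-x)$ modulo constants. The same holds for $y$.
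\end{proof}

A \emph{step} is an ordered pair of points $\sa=(a,a')$, possibly equal. We also write $\sa$ for the divisor $a-a'$, and we put $\partial_{\sa}F(D)=F(D+\sa)-F(D)$. Let $\sa=(a,a')$ and $\sbb=(b,b')$ be steps and let $D^*=D+a-b'$. For any function $t$ on divisors with values in a $\QQ$-vector space, define
\begin{multline*}
q_t(D;\sa,\sbb)=\bigl(t(D+\sa)+t(D+\sbb)-2t(D^*)\bigr)\\
\wedge\bigl(t(D)+t(D+\sa+\sbb)-2t(D^*)\bigr).
\end{multline*}

We record two formal properties. First, suppose that on the five divisors involved, $t'-t$ has the form $D\mapsto F_0+\sum_xD(x)F_x$. Replacing $t$ by $t'$ adds $F_b+F_{b'}-F_a-F_{a'}$ to both factors, so
\begin{equation}\label{gauge}
q_{t'}(D;\sa,\sbb)-q_t(D;\sa,\sbb)=(F_b+F_{b'}-F_a-F_{a'})\wedge\partial_{\sa}\partial_{\sbb}t(D).
\end{equation}
Second, write $t_{xy}=t(U+x+y)$ and put
\[
T_U(x,y,z)=t_{yz}\wedge t_{zx}+t_{zx}\wedge t_{xy}+t_{xy}\wedge t_{yz}.
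\]
This is alternating in $x,y,z$. Expanding both sides with $U=D-a'-b'$ gives
\begin{equation}\label{q split}
q_t(D;\sa,\sbb)=2\Pi(D;\sa,\sbb)+I(D;\sa,\sbb).
\end{equation}
Here $\Pi(D;\sa,\sbb)=T_U(a,a',b)-T_U(a,a',b')$, and $I(D;\sa,\sbb)$ is the sum of $t(D_1)\wedge t(D_2)$ over the four edges $D_1\to D_2$ of the loop
\[
D\to D+\sa\to D+\sa+\sbb\to D+\sbb\to D.
\]

\begin{lem}\label{cube}
Let $t$ be as in Lemma \ref{tau}, let $\scc=(c,c')$ be a third step, and put $W=D-a'-b'-c'$. Assume that $\mathcal S$ contains the sum of $W$ and any three terms of the list $a,a',b,b',c,c'$. Then in $K_2(\Omega)\otimes\QQ$ we have
\[
\partial_{\scc}q_t(D;\sa,\sbb)=\partial_{\sbb}q_t(D;\sa,\scc)-\partial_{\sa}q_t(D;\sbb,\scc).
\]
\end{lem}

\begin{proof}
The identity holds with $I$ in place of $q_t$, since each edge of the cube occurs twice with opposite signs. By (\ref{q split}) it remains to treat $\Pi$. In $K_2(\Omega)\otimes\QQ$ we have
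\begin{equation}\label{octa}
T_U(x_1,x_2,x_3)-T_U(x_1,x_2,x_4)+T_U(x_1,x_3,x_4)-T_U(x_2,x_3,x_4)=0.
\end{equation}
Indeed, the left side expands to the element of Lemma \ref{tau}(ii). If two of the points coincide, it vanishes because it is alternating. We also have
\begin{equation}\label{tetra}
T_{W+c}(a,a',b)-T_{W+b}(a,a',c)=T_{W+a}(a',b,c)-T_{W+a'}(a,b,c).
\end{equation}
This is formal: the four terms are the faces of the tetrahedron with vertices $W+a+a'+b+c-x$, for $x=a,a',b,c$.

For an expression $F(b,c)$, put $\Alt F=F(b,c)-F(b',c)-F(b,c')+F(b',c')$. Applied to the left side of (\ref{tetra}), $\Alt$ gives $\partial_{\scc}\Pi(D;\sa,\sbb)-\partial_{\sbb}\Pi(D;\sa,\scc)$. Subtracting the relations (\ref{octa}) for $(x,b,b',c)$ and $(x,b,b',c')$ shows that
\[
\Alt T_U(x,b,c)=-T_U(b,b',c)+T_U(b,b',c').
\]
Use this for $(U,x)=(W+a,a')$ and $(U,x)=(W+a',a)$. The right side of (\ref{tetra}) then gives $-\partial_{\sa}\Pi(D;\sbb,\scc)$, as required.
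\end{proof}

\section{The norm map on $K_2$}\label{sec norm}

Put $\sa_i=(a_i,a_i')$, $\sbb_j=(b_j,b_j')$ and $S_{ij}=\sum_{r\leq i}\sa_r+\sum_{r\leq j}\sbb_r$.

\begin{proof}[Proof of Theorem \ref{norm thm}]
Fix $o\in X(k)$ and put
\[
A_r=A-p_1-\cdots-p_r-(d-r)o\qquad(0\leq r\leq d).
\]
The divisors of degree $g-1$ used below have the form $A+D'$, where $D'$ lies in a finite set that does not depend on $A$. By Lemma \ref{good}(ii), they are all acyclic when the class of $A$ lies in a dense open set. Let $\mathcal S$ be the set of these divisors and let $t$ be given by Lemma \ref{tau}. Working in $K_2(\Omega)\otimes\QQ$, define
\begin{align*}
\Phi(D)&=\sum_{i,j}q_t(D+S_{i-1,j-1};\sa_i,\sbb_j),\\
\Psi_1(D)&=\sum_i(v_{a_i}+v_{a_i'})\wedge\partial_{\sa_i}t(D+S_{i-1,0}),\\
\Psi_2(D)&=\sum_j(u_{b_j}+u_{b_j'})\wedge\partial_{\sbb_j}t(D+S_{0,j-1}).
\end{align*}

Let $D=A_{r-1}$ and $\scc=(c,c')=(o,p_r)$, so that $D+\scc=A_r$. Sum Lemma \ref{cube} over the grid. The first term on its right side telescopes in $j$ and the second in $i$, which gives
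\begin{align*}
\partial_{\scc}\Phi(D)={}&\sum_i\bigl(q_t(D+S_{i-1,0}+\dv v;\sa_i,\scc)-q_t(D+S_{i-1,0};\sa_i,\scc)\bigr)\\
&-\sum_j\bigl(q_t(D+S_{0,j-1}+\dv u;\sbb_j,\scc)-q_t(D+S_{0,j-1};\sbb_j,\scc)\bigr).
\end{align*}
In the definition of $q_t$, each corner of the square differs from $D^*$ by a difference of two points. So Lemma \ref{tau}(iii) allows us to apply (\ref{gauge}) with $F_x=v_x$. The first sum becomes
\[
\sum_i(v_c+v_{c'}-v_{a_i}-v_{a_i'})\wedge\partial_{\sa_i}\partial_{\scc}t(D+S_{i-1,0}).
\]
By Lemma \ref{tau}(iii) again,
\[
\sum_i\partial_{\sa_i}\partial_{\scc}t(D+S_{i-1,0})=\partial_{\scc}t(D+\dv u)-\partial_{\scc}t(D)=u_c-u_{c'}.
\]
The first sum is therefore $(v_c+v_{c'})\wedge(u_c-u_{c'})-\partial_{\scc}\Psi_1(D)$. In the same way, the second is $(u_c+u_{c'})\wedge(v_c-v_{c'})-\partial_{\scc}\Psi_2(D)$. Setting $\Xi=\Phi+\Psi_1-\Psi_2$, we obtain
\[
\Xi(A_r)-\Xi(A_{r-1})=2\,u_{p_r}\wedge v_{p_r}-2\,u_o\wedge v_o.
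\]
Summing over $r$ yields
\begin{equation}\label{telescope}
\Xi(A-\pp)-\Xi(A-d\,o)=2\sum_{r=1}^d\{u(p_r),v(p_r)\}-2d\,u_o\wedge v_o.
\end{equation}

The sum on the right is the image of $\varphi_*\{u,v\}$ in $K_2(\Omega)\otimes\QQ$. By Lemma \ref{tau Delta}, the terms $\Xi(A-d\,o)$, $\Psi_1(A-\pp)$ and $\Psi_2(A-\pp)$ lie in the span of $\{k^\times,K^\times\}$, as does $u_o\wedge v_o$. By the same lemma, $\Phi(A-\pp)$ is the double sum in (\ref{norm formula}) modulo this span. Since $\Omega/K$ is algebraic, the map $K_2(K)\otimes\QQ\to K_2(\Omega)\otimes\QQ$ is injective. The theorem follows from (\ref{telescope}).
\end{proof}

Now assume that $Y=E$ is an elliptic curve over $k$. Let $\Sigma\subset X(k)$ be a finite set whose differences generate a finite subgroup $C$ of $\Pic^0(X)$. Define $\Lambda$ by (\ref{def Lambda}).

\begin{pro}\label{average}
Let $u,v\in k(X)^\times$ have divisors supported on $\Sigma$. For $A$ in a dense open subset of $\Pic^{g-1+d}(X)$, the class $\varphi_*\{u,v\}\in K_2(K)\otimes\QQ$ has a representative $\xi\in\bigwedge^2(K^\times\otimes\QQ)$ such that
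\[
\beta(\xi)=\sum_{x,y\in\Sigma}\ord_x(u)\ord_y(v)\,\Lambda(x-y)\quad\text{in }\mathcal D.
\]
\end{pro}

\begin{proof}
Theorem \ref{norm thm} gives a representative $\xi_A$ whose image under $\bigwedge^2\dv$ is
\[
\frac12\sum_{i,j}q_{\dv\Delta}(A+S_{i-1,j-1};\sa_i,\sbb_j),
\]
since constants have trivial divisor. We claim that $\dv\Delta$ can be replaced by $Z$ in this sum. By Lemma \ref{good}(iii) and (\ref{gauge}), with $F_x=-[\varphi(x)]$, the two sums differ by
\[
\frac12\sum_{i,j}(F_{b_j}+F_{b_j'}-F_{a_i}-F_{a_i'})\wedge\partial_{\sa_i}\partial_{\sbb_j}Z(A+S_{i-1,j-1}).
\]
As $Z$ is invariant under translation by $\dv u$ and by $\dv v$, the last factor sums to zero over $i$ for fixed $j$, and over $j$ for fixed $i$. This proves the claim.

Shrink the open set so that it is stable under $C$, and let $\xi$ be the average of the elements $\xi_{A+t}$ for $t\in C$. If $D_1,D_2$ are divisors of degree $0$ supported on $\Sigma$, the average of $\beta(Z(A+t+D_1),Z(A+t+D_2))$ is $\Lambda(D_1-D_2)$. Moreover $\Lambda(-s)=-\Lambda(s)$ in $\mathcal D$. We apply this to (\ref{q split}) for the function $Z$. The term $I$ averages to zero, because opposite edges cancel. The term $T_U(a,a',b)$ averages to $\Lambda(a'-a)+\Lambda(b-a')+\Lambda(a-b)$. Hence $\frac12q_Z(\,\cdot\,;\sa_i,\sbb_j)$ averages to
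\[
\Lambda(a_i-b_j)-\Lambda(a_i'-b_j)-\Lambda(a_i-b_j')+\Lambda(a_i'-b_j').
\]
Summing over $i$ and $j$ gives the result.
\end{proof}

\section{The regulator on the modular curve}\label{sec RS}

We return to $X=X_1(M)$ over $\CC$. By Manin--Drinfeld, a cuspidal divisor $B$ of degree $0$ with complex coefficients can be written $B=\sum_r\lambda_r\dv u_r$, where the $u_r$ are modular units. Put $h_B=\sum_r\lambda_r\log|u_r|$, which is well defined up to a constant. Consider the divisors
\[
B=\sum_{a\in G_M}\varepsilon(a)[P_a],\qquad B'=\sum_y\overline{\nu(y)}\,[y].
\]

\begin{pro}\label{RS}
We have
\[
2i\int_Xh_B\,\overline\partial h_{B'}\wedge\varphi^*dw=\pi c_\varphi|G_M|\,\frac{L(E,\psi,2)L(E,\chi,1)}{L(\varepsilon,2)}.
\]
\end{pro}

\begin{proof}
Let $\Gamma_\infty$ be the stabilizer of $\infty$ in $\Gamma_0(M)$, and let $d_\gamma$ be the lower right entry of $\gamma$. The series
\[
\mathcal E(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(M)}\varepsilon(d_\gamma)\,\Im(\gamma z)^s
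\]
continues meromorphically in $s$. It is regular at $s=1$ because $\varepsilon$ is non-trivial, and $\mathcal E(z,1)$ is harmonic. At the cusp $\gamma^{-1}\infty=P_{d_\gamma}$, which has width $1$, we have $\mathcal E(z,1)=\varepsilon(d_\gamma)\Im(\gamma z)+O(1)$. At the other cusps $\mathcal E(z,1)$ is bounded. We may therefore take $h_B=-2\pi\mathcal E(z,1)$.

Write $\sum_y\nu(y)[y]=\sum_r\lambda_r\dv v_r$. The form $2\pi iG\,dz-\sum_r\lambda_r\dlog v_r$ is holomorphic on $X$. It is orthogonal to all holomorphic forms, since this holds for Eisenstein series and, by Stokes' theorem, for $\dlog v_r$. So it is zero, and $2\overline\partial h_{B'}=\overline{2\pi iG\,dz}$. With $z=x+iy$, the integral in the statement equals
\[
16\pi^3c_\varphi\int_X\mathcal E(z,1)f(z)\overline{G(z)}\,dx\,dy.
\]
The form $G$ has character $\overline\varepsilon$, so the integrand is invariant under $\Gamma_0(M)$. The covering $X\to X_0(M)$ has degree $|G_M|$. Unfolding for large $\Re s$ gives
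\begin{align*}
\int_X\mathcal E(z,s)f\overline G\,dx\,dy
&=|G_M|\frac{\Gamma(s+1)}{(4\pi)^{s+1}}\sum_{n\geq1}\frac{a_n}{n^{s+1}}\sum_{e\mid n}\psi(n/e)\chi(e)e\\
&=|G_M|\frac{\Gamma(s+1)}{(4\pi)^{s+1}}\cdot\frac{L(E,\psi,s+1)L(E,\chi,s)}{L(\varepsilon,2s)}.
\end{align*}
The second equality is the usual identity of Euler products. It holds at the primes dividing $N$ because $\varepsilon$ vanishes there. We conclude by analytic continuation to $s=1$.
\end{proof}

\section{Proof of the main results}\label{sec proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u,v$ be modular units, and apply Proposition \ref{average} with $k=\CC$ and with $\Sigma$ the set of cusps. By (\ref{projection}) and Lemma \ref{reg E},
\begin{equation}\label{key}
r_X(\{u,v\},\varphi^*dw)=\sum_{x,y}\ord_x(u)\ord_y(v)\,R_E\bigl(\Lambda(x-y)\bigr)
\end{equation}
for all $A$ in a dense open set. The map $A\mapsto Z(A)\in\Sym^dE$ is a morphism on the set of good classes, and $R_E$ is continuous. So (\ref{key}) holds whenever all the classes $A+t$ are good. By (\ref{def reg}) and bilinearity,
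\[
2i\int_Xh_B\,\overline\partial h_{B'}\wedge\varphi^*dw=\sum_{a\in G_M}\sum_y\varepsilon(a)\overline{\nu(y)}\,R_E\bigl(\Lambda(P_a-y)\bigr).
\]
Proposition \ref{RS} now gives (\ref{main formula}).
\end{proof}

\begin{proof}[Proof of Corollary]
Take $\psi=1$. Since $\chi$ is primitive modulo $M$, the series $G$ vanishes at the cusps other than the $P_b$. Its constant term at $\infty$ is $-B_{2,\overline\chi}/4$ and its character is $\overline\chi$, so $\overline{\nu(P_b)}=-\overline\chi(b)B_{2,\chi}/4$. If $\mathfrak g(\chi)$ denotes the Gauss sum, we have the classical formulas
\[
L(\chi,2)=\frac{\pi^2\mathfrak g(\chi)B_{2,\overline\chi}}{M^2},\qquad c_\varphi L(E,\chi,1)=-\frac{\mathfrak g(\chi)}{M}S_\chi.
\]
Substituting them in (\ref{main formula}) gives (\ref{cor formula}) with $R_E$ in place of $D_E$.

The integrals from $a/M$ and from $-a/M$ in $S_\chi$ are complex conjugate. They lie in $\QQ+\QQ\tau$ by Manin--Drinfeld, and $2\Re\tau\in\ZZ$. As $\chi$ is even, it follows that $S_\chi\in\QQ(\chi)$ and $\overline{S_{\overline\chi}}=S_\chi$. Conjugating the identity for $\overline\chi$ thus gives (\ref{cor formula}) with $\overline{R_E}$ in place of $D_E$. The mean of the two identities is (\ref{cor formula}).
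\end{proof}

We finish with the two statements announced in Remark (3).

\begin{pro}\label{field}
There are effective divisors $(Z_t)_{t\in C}$ of degree $d$ on $E$, rational over $\QQ(\zeta_M)$, such that (\ref{main formula}) and (\ref{cor formula}) hold with $Z_t$ in place of $Z(A+t)$. The points which occur in these formulas then have degree at most $d^2$ over $\QQ(\zeta_M)$.
\end{pro}

\begin{proof}
The cusps and $\varphi$ are defined over $\QQ(\zeta_M)$. So is the rational map $A\mapsto(Z(A+t))_{t\in C}$ from $\Pic^{g-1+d}(X)$ to $(\Sym^dE)^C$. Let $V$ be the closure of its image. By continuity, the formulas hold at every point of $V(\CC)$. The variety $\Pic^{g-1+d}(X)$ is smooth and has a rational point, given by a multiple of a cusp. As $V$ is proper, it has a rational point by the Lang--Nishimura lemma.
\end{proof}

\begin{pro}
Let $F$ be a finite abelian extension of $\QQ$. The divisor $\ell$ of \cite[Thm 1]{Br12} can be chosen as a rational linear combination of divisors (\ref{def Lambda}), attached to maps from modular curves to $E$ over $\Qb$.
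\end{pro}

\begin{proof}
The divisor $\ell_0$ constructed in \cite[\S6]{Br12} is the image under $\beta$ of a representative of a class $\gamma\in K_2(E_F)\otimes\QQ$. By construction, $\gamma$ becomes over $\Qb$ a rational combination of classes $\varphi_*\{u,v\}$, where $\varphi$ is a map from a connected modular curve to $E$ and $u,v$ are modular units. Proposition \ref{average}, with $k=\Qb$, gives a representative $\xi$ of $\gamma$ and a combination $\ell_1$ of divisors (\ref{def Lambda}) such that $\beta(\xi)=\ell_1$ in $\mathcal D$.

For $\sigma\in\Gal(\Qb/\QQ)$, the element $\xi^\sigma$ represents $\gamma^\sigma$. Hence $R_E(\ell_1^\sigma)=R_E(\ell_0^\sigma)$ by Lemma \ref{reg E}. The conjugate of a divisor (\ref{def Lambda}) is the divisor attached to the conjugate data. It remains to sum the finitely many conjugates of $\ell_1$ under $\Gal(\Qb/F)$ and to clear denominators.
\end{proof}

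\section*{Further remarks and open questions}

Modularity enters only through Proposition \ref{RS} and the finiteness of $C$. Theorem \ref{norm thm} needs neither, and it applies to targets of any genus. It therefore makes Beilinson's elements explicit on every curve covered by a modular curve. Over a non-abelian field, what the method lacks is a supply of symbols whose regulators are related to the $L$-function.

The average over $C$ serves only to make the formula symmetric. For computation one would use the sum over the grid in the proof of Proposition \ref{average}, which involves $O(\deg u\cdot\deg v)$ translates of $\Theta$.

The divisors of Proposition \ref{field} are obtained as limits. We do not know when a cuspidal class $A$ has all its translates by $C$ good, in which case no limit is needed. We have also not estimated the heights of the points, which is the other half of Brunault's question. The formula suggests approaching it through the arithmetic intersection of $E$ with torsion translates of $\Theta$.

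Finally, the right side of (\ref{main formula}) does not depend on $A$, so each modular parametrization yields a family of functional equations for $R_E$. Comparing these with relations supported on $E(\QQ)$, as the strong form of Zagier's conjecture would require, needs a further idea.

\end{document}
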